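\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title[Nearly optimal bounds for secant varieties]{Nearly optimal bounds for projective normality of\\ the first and second secant varieties}
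\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$, embedded by $\omega_X\otimes H^m\otimes B$ with $H$ very ample and $B$ nef. Choi and Park showed that the first and second secant varieties are projectively normal for $m\geq 2n+2$ and $m\geq 3n+3$, respectively. We lower these bounds to $n+2$ and $n+4$ (one more for projective space), and we show that both statements fail for $m=n$. We also prove that the first secant variety satisfies property $N_{3,p}$ for $m\geq n+p+3$, and we find the optimal bound for its ideal to be generated by $3\times 3$ catalecticant minors.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a smooth complex projective variety $X$ of dimension $n\geq 2$ and an embedding $X\subseteq \PP H^0(X,L)=\PP^r$. The \emph{$k$-th secant variety} $\Sigma_k=\Sigma_k(X,L)$ is the closure of the union of the linear spaces spanned by $k+1$ points of $X$. We ask how large $m$ has to be for $\Sigma_k$ to have good singularities and equations when
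$$
L=\omega_X\otimes H^m\otimes B,\qquad H\text{ very ample},\quad B\text{ nef}.
$$
The model is the theorem of Ein--Lazarsfeld \cite[Theorem 1]{EL}, later extended by Bangere--Lacini \cite{BL}, that $X=\Sigma_0$ is projectively normal and satisfies property $N_p$ for $m\geq n+1+p$. Secant varieties of curves were treated by Ein--Niu--Park \cite{ENP}. In higher dimensions, Ullery \cite{Ullery} and Chou--Song \cite{CS} proved that $\Sigma_1$ is normal and Du Bois for $m\geq 2n+2$, and Choi--Lacini--Park--Sheridan \cite[Theorem G]{CLPS} obtained projective normality for $m\geq 4n$. Choi--Park \cite[Theorem 1.1]{CP} then established all five assertions below for $m\geq (k+1)(n+1)$. Our first result is that the dimension has to be counted only once.

\begin{thm}\label{thm:main1}
Let $k=1$ or $2$, and let $L=\omega_X\otimes H^m\otimes B$ with $H$ very ample and $B$ nef. Suppose that
$$m\geq n+2k,$$
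with strict inequality if $(X,H)=(\PP^n,\cO(1))$. Then the following hold.
\begin{enumerate}
\item $\Sigma_k$ is normal and Du Bois.
\item $\Sigma_k\subseteq\PP^r$ is projectively normal.
\item $H^i(\Sigma_k,\cO_{\Sigma_k}(\ell))=0$ for all $i,\ell>0$.
\item If $H^i(X,\cO_X)=0$ for $0<i<n$, then $\Sigma_k\subseteq \PP^r$ is arithmetically Cohen--Macaulay. Otherwise $\Sigma_k$ is not Cohen--Macaulay.
\item The singularities of $\Sigma_k$ are rational exactly when $H^i(X,\cO_X)=0$ for all $i>0$.
\end{enumerate}
\end{thm}

In every dimension and for both values of $k$, normality can fail when $m=n$ (Remark \ref{rem:sharp}). So the coefficient of $n$ is optimal. We do not settle the range $n<m<n+2k$, which for the first secant variety is the single value $m=n+1$.

\medskip

We turn to equations. The variety $\Sigma_1$ lies on no quadric. It satisfies \emph{property $N_{3,p}$} if it is projectively normal and the Koszul cohomology groups $K_{i,q}$ of its coordinate ring vanish for $i\leq p$ and $q\geq 3$. This holds for sufficiently positive $L$ by \cite[Theorem B]{CLPS}. Choi--Park \cite[Theorem 1.2]{CP} proved $N_{3,1}$ for $m\geq 3n+2$, and Lacini \cite[Theorem 1.1]{Lacini} recently proved $N_{3,p}$ for $m\geq 2(2n+p)(n+1)+n^2$. Our second result has the same shape as the theorem of Ein--Lazarsfeld.

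\begin{thm}\label{thm:main2}
Let $L=\omega_X\otimes H^m\otimes B$ with $H$ very ample and $B$ nef, and let $p\geq0$. If $m\geq n+p+3$, then $\Sigma_1(X,L)$ satisfies property $N_{3,p}$. In particular, its ideal is generated by cubics for $m\geq n+4$.
\end{thm}

When $L=L_1\otimes L_2$, the products of a basis of $H^0(X,L_1)$ with a basis of $H^0(X,L_2)$ form the \emph{catalecticant matrix} $\operatorname{Cat}(L_1,L_2)$ of linear forms on $\PP^r$. Agostini--Park \cite[Theorem B]{AP} showed that its $3\times 3$-minors generate $I(\Sigma_1)$ for sufficiently positive $L_1,L_2$. Choi--Park \cite[Theorem 1.3]{CP} proved the next statement with $3n+2$ in place of $n+3$.

\begin{thm}\label{thm:main3}
For $i=1,2$, let $L_i=\omega_X\otimes H^{m_i}\otimes B_i$ with $H$ very ample, $B_i$ nef, and $m_i\geq n+3$. Then the $3\times 3$-minors of $\operatorname{Cat}(L_1,L_2)$ generate the ideal of $\Sigma_1(X,L_1\otimes L_2)$.
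\end{thm}

This bound is optimal (Remark \ref{rem:sharp}). For $X=\PP^n$ we recover Raicu's theorem \cite{Raicu} that the $3\times3$-minors of $\operatorname{Cat}(\cO(a),\cO(b))$ generate the secant ideal whenever $a,b\geq 2$.

\medskip

The reduction of these theorems to vanishing statements on Hilbert schemes follows \cite{AP, CLPS, CP}. In \cite{CP}, the vanishing comes from the $n$-th power of a line bundle that is nef on a Hilbert scheme, and this multiplies the bound by $n$. We use determinants of sections of $H$ instead. They have base points at linearly dependent configurations, but suitable products of them are log canonical, so Nadel vanishing applies. The local model is the product of the minors along the diagonals of a matrix, which is familiar from Frobenius splitting (see e.g., \cite{CV, Knutson, LT}). For Theorem \ref{thm:main2}, we also use Lacini's idea \cite{Lacini} of subtracting multiples of the exceptional divisor of $X^{[1,2]}\to X^2$ after proving vanishing on that divisor. We combine it with a lemma that moves positivity from a kernel bundle to the twisting line bundle.

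\medskip

Section \ref{sec:prelim} fixes notation and recalls the geometry that we need. Section \ref{sec:vanishing} contains the vanishing theorems, and Section \ref{sec:proofs} derives the three results above from them.

\section{Preliminaries}\label{sec:prelim}

\noindent We fix $X$ and $H$ and put $V:=H^0(X,H)$. Lines and planes refer to the embedding by $H$, while $\langle\xi\rangle$ denotes a span in the embedding by $L$. We call $X$ \emph{linear} if $(X,H)=(\PP^n,\cO(1))$, or equivalently, if $X$ contains its general secant line. A sheaf is \emph{acyclic} if its higher cohomology vanishes.

A line bundle has \emph{level $a$} if it is of the form $\omega_X\otimes H^a\otimes B$ with $B$ nef. It then has every smaller level as well. Line bundles of level $n+1$ are globally generated. So are those of level $n$ when $X$ is not linear: by Kodaira vanishing it suffices to check this on a smooth curve section through a given point, where the degree is at least twice the genus.

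We use the standard fact that a finite scheme of length at most $d+2$ in a projective space imposes independent conditions on forms of degree $d$, unless it is collinear of length $d+2$.

\subsection{Hilbert schemes of points}
Let $k=2$ or $3$. Our reference is \cite[Section 2]{CP}. The Hilbert scheme $X^{[k]}$ is smooth, and its universal family $\cZ_k\subseteq X\times X^{[k]}$ has rational singularities. We write $E_{k,L}$ for the tautological bundle, and $M_{k,L}$ for the kernel of $H^0(X,L)\otimes\cO\to E_{k,L}$ when this map is onto. The analogous kernel on $X$ is $M_L$. The line bundle induced by $L^{\boxtimes k}$ is $T_{k,L}$, the divisor of nonreduced schemes is $\cD\sim 2\delta$, and
$$
N_{k,L}:=\det E_{k,L}=T_{k,L}(-\delta),\qquad A_{k,L}:=T_{k,L}(-2\delta).
$$
The bundle $T_{k,B}$ is nef for $B$ nef, and $T_{k,H}$ is also big. The bundle $N_{k,H^{k-1}}$ is globally generated. It is big if $X$ is not linear, since the associated map to a Grassmannian is then generically finite.

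Consider the nested Hilbert schemes $Y_2:=X^{[1,2]}=\operatorname{Bl}_\Delta X^2$ and $Y_3:=X^{[1,2,3]}$, with projections $\rho\colon Y_k\to X^{[k]}$ and $p_1\colon Y_k\to X$. They are Gorenstein with canonical singularities \cite[Lemma 4.20]{CLPS}. Over the curvilinear locus, whose preimage has complement of codimension at least two, $\rho$ orders the roots of a polynomial of degree $k$. Hence
\begin{equation}\label{eq:crepant}
K_{Y_k}=\rho^*\big(K_{X^{[k]}}+\tfrac12\cD\big),\qquad \omega_{Y_k}=\rho^*T_{k,\omega_X}((n-1)\delta).
\end{equation}
In particular, $(X^{[k]},\frac12\cD)$ is klt.

The smooth variety $X^{[2,3]}$ is the blow-up of $X\times X^{[2]}$ along $\cZ_2$, with projections $\res$ and $\tau$ and exceptional divisor $F_2$. It is a resolution of $\cZ_3$. The map $\rho_{2,3}\colon X^{[2,3]}\to X^{[3]}$ has relative canonical divisor $F_2$, and $\rho_{2,3}^*N_{3,L}=\tau^*N_{2,L}\otimes\res^*L(-F_2)$.

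\subsection{Secant varieties}
As in \cite{CLPS,CP}, we shift the index and put $\sigma_k:=\Sigma_{k-1}$. Let $\pi\colon B^k:=\PP(E_{k,L})\to X^{[k]}$ be the projection, and let $Z\subseteq B^k$ be the prime divisor swept out by the spans of subschemes of length $k-1$. We need the following facts from \cite[Subsection 2.3]{CP} and \cite[Subsection 2.2]{CP2}. The divisor $Z$ is Du Bois, and
\begin{equation}\label{eq:Z}
\cO_{B^k}(-Z)=\pi^*A_{k,L}\otimes\cO_{B^k}(-k).
\end{equation}
For $k=2$, we have $Z=Y_2$ and $\cO_Z(1)=p_1^*L$. For $k=3$, the variety $B^{2,3}:=B^2\times_{X^{[2]}}X^{[2,3]}$ contains $Y_3$ as the preimage of $Y_2$. There is a birational morphism $\nu\colon B^{2,3}\to Z$ which restricts to $(p_1,\rho)\colon Y_3\to\cZ_3$, and there is an exact sequence
\begin{equation}\label{eq:Z3}
0\longrightarrow \nu_*\cO_{B^{2,3}}(-Y_3)\longrightarrow\cO_Z\longrightarrow\cO_{\cZ_3}\longrightarrow0,\qquad\text{with } R^i\nu_*\cO_{B^{2,3}}(-Y_3)=0\text{ for }i>0.
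\end{equation}
These facts require no positivity of $L$. Indeed, \eqref{eq:Z} holds because $Z$ is cut out by the determinant of the pairing $\pi^*E_{k,\cO_X}\otimes\pi^*E_{k,L}\to\cO_{B^k}(1)$. The Du Bois property and \eqref{eq:Z3} are local over $X^{[k]}$, and $L$ is trivial near any finite set.

When $E_{k,L}$ is globally generated, $\cO_{B^k}(1)$ defines a surjection $\alpha\colon B^k\to\sigma_k$.

\begin{lem}\label{lem:birational}
If $L\otimes H^{2-2k}$ is globally generated, then $Z=\alpha^{-1}(\sigma_{k-1})$ as sets. If moreover $X$ is not linear, then $\alpha$ is birational.
\end{lem}

\begin{proof}
For $\xi,\xi'$ of length at most $k$, we have $\langle\xi\rangle\cap\langle\xi'\rangle=\langle\xi\cap\xi'\rangle$ unless $\xi\cup\xi'$ is collinear of length $2k$. This gives the first assertion. If $X$ is not linear and $\xi\in X^{[k]}$ is general, there are only finitely many exceptional $\xi'$. None of them has the same span as $\xi$, so a general point of $\langle\xi\rangle$ has a single preimage.
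\end{proof}

\subsection{Log canonical pairs}
We refer to \cite{Kollar, Laz} for singularities of pairs and multiplier ideals. A formal product of ideals $\fa=\prod\fa_i^{c_i}$, with rational $c_i\geq0$, has \emph{class} $G=\sum c_iG_i$ if each $\fa_i\otimes G_i$ is globally generated. On a projective variety with Gorenstein canonical singularities, Nadel vanishing says that $\omega\otimes P\otimes\mathcal{J}(\fa)$ is acyclic whenever $P-G$ is nef and big. Throughout, $\epsilon>0$ is a sufficiently small rational number.

Given a finite subset of $X$, the ratios $s_i/s_0$ of general sections $s_0,\dots,s_n\in V$ identify an analytic neighborhood of it with an open subset of $\CC^n$. We call them, and their affine-linear transforms, \emph{affine coordinates}. Polynomials of degree at most $a$ in these coordinates come from sections of $H^a$.

The next lemma is the characteristic zero form of a well-known Frobenius splitting (cf. \cite{Knutson} and \cite[Section 4]{CV}).

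\begin{lem}\label{lem:minors}
Place independent variables in finitely many cells $(r,t)$ of a matrix. Suppose that, for each $s$, the occupied cells with $t-r=s$ form the main diagonal of a square submatrix all of whose cells are occupied. Then the product $\phi$ of the determinants of these submatrices defines a log canonical divisor.
\end{lem}

\begin{proof}
Give the cell $(r,t)$ the weight $rt$. By the rearrangement inequality, the unique term of largest weight in $\phi$ is the product of all the variables. So a one-parameter group degenerates $\phi$ to a normal crossing divisor. By semicontinuity of the log canonical threshold, $\phi$ is log canonical at the origin. Being homogeneous, it is log canonical everywhere.
\end{proof}

\section{Cohomology vanishing via determinantal ideals}\label{sec:vanishing}

\noindent The first subsection supplies the vanishing for Theorems \ref{thm:main1} and \ref{thm:main3}. The other two lead to Theorem \ref{thm:main2}.

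\subsection{A single kernel bundle}
On $X\times X^{[k]}$, let $\fb_a$ be the ideal of maximal minors of the evaluation map
$$H^0(X,H^a)\otimes\cO\longrightarrow \mathrm{pr}_1^*H^a\oplus \mathrm{pr}_2^*E_{k,H^a}.$$
It has class $H^a\boxtimes N_{k,H^a}$. We have $\fb_1\subseteq\fb_2\subseteq\fb_3\subseteq\sI_{\cZ_k}$, and $\fb_k$ vanishes only on $\cZ_k$.

\begin{lem}\label{lem:lc}
Put $\fa:=\fb_1^{n-k+1}\fb_2^{k-1}$. Then $(X\times X^{[k]},\frac12\cD,\fa)$ is log canonical. If $X$ is not linear, it is klt outside $\cZ_k$.
\end{lem}

\begin{proof}
We work near a point $(x,\xi)$ in affine coordinates. Every point lies in a chart of one of two kinds.

\medskip

\noindent\emph{Chart I.} The coordinates are $z,w_1,\dots,w_{n-1}$, and $1,z,\dots,z^{k-1}$ is a basis of $\cO_\xi$. The ideal of $\cZ_k$ is generated by a monic polynomial $f(z)$ of degree $k$ and by $g_i=w_i-h_i(z)$ with $\deg h_i<k$. As coordinates on $X\times X^{[k]}$ we take $z$, the $g_i$, and the coefficients of $f$ and the $h_i$.

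If $k=2$, then $g_i\in\fb_1$ and $f\in\fb_2$, and we put $\phi:=g_1\cdots g_{n-1}$. If $k=3$, let $a_i$ be the coefficient of $z^2$ in $h_i$. The minor formed from $1,z,w_i,w_{i+1}$ shows that $a_ig_{i+1}-a_{i+1}g_i\in\fb_1$. The functions $g_i$ and $zg_i+a_if$ have degree at most two in $z,w$ and vanish on $\cZ_3$. Forming minors with $1,z,z^2$ shows that they lie in $\fb_2$, and hence so does $a_if$. We put
$$
\phi:=g_1\cdot\prod_{i=1}^{n-2}(a_ig_{i+1}-a_{i+1}g_i)\cdot a_{n-1}.
$$
In both cases $f\phi\in\fa$, and $\phi$ is log canonical by Lemma \ref{lem:minors}. The divisor $\cD$ is the discriminant of $f$. Ordering the roots $z_i$ of $f$ turns the pair $(\frac12\cD,f)$ crepantly into the normal crossing divisor $\prod(z-z_i)$. This pair and $\phi$ involve disjoint sets of variables, so $(\frac12\cD,f\phi)$ is log canonical.

\medskip

\noindent\emph{Chart II.} Here $k=3$, the coordinates are $z,y,w_1,\dots,w_{n-2}$, and $1,z,y$ is a basis of $\cO_\xi$. The ideal of $\cZ_3$ is generated by elements $g_i=w_i-h_i(z,y)\in\fb_1$ with $\deg h_i\leq1$, and by three elements of $\fb_2$ that express $z^2,zy,y^2$ in the basis. We split off the variables $g_i$ and the coefficients of the $h_i$, and we use translations to put $x$ at the origin. It remains to show that $(U,\frac12\cD,\mathfrak q^2)$ is log canonical, where $U\subseteq(\CC^2)^{[3]}$ is the chart with basis $1,z,y$ and $\mathfrak q$ is generated by the constant terms of the three relations.

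By associativity, these constant terms are quadratic forms in the six coefficients of $z$ and $y$. So $U$ is closed in $\CC^6$, and $U=\CC^6$ for dimension reasons. The divisor $\cD$ is the determinant of the trace form, a quartic form. A point of $U\setminus\{0\}$ is either curvilinear or a scheme not containing $x$. In the first case, the pair is log canonical by Chart I for $\PP^2$. In the second case, $\mathfrak q$ is trivial and the pair is klt. Thus we have a cone over a log canonical pair. The exceptional divisor of the blow-up of the vertex has log discrepancy $6-\frac12\cdot4-2\cdot2=0$, so the cone is log canonical. This proves the first assertion.

\medskip

Now suppose that $(x,\xi)\notin\cZ_k$ is a general point of a log canonical center $C$. We show that $X$ is linear. As $\frac12\cD$ is klt, $\fa$ vanishes on $C$, and hence so does $\fb_1$. We use two observations. If $\psi\in\fa$ and $(\frac12\cD,\psi)$ is log canonical, then $C$ is a center of this pair too. Also, a center of the product of a klt pair and a log canonical pair is pulled back from the second factor.

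Assume first that $\xi$ lies on a line, which is automatic for $k=2$. The same then holds all along $C$. Choose Chart I with $f\neq0$ at our point, so that $\phi\in\fa$ locally. We stay inside $C$ if we vary $z$, the coefficients of $f$, and the constant and linear coefficients of the $h_i$. So we may arrange that $\xi$ is reduced and contains a general pair of points of $X$. Keeping this pair fixed, we can still move $x$ if $k=2$, or the third point of $\xi$ if $k=3$. Hence a general secant line contains infinitely many points of $X$, and $X$ is linear.

Assume next that $k=3$ and $\xi$ spans a plane. Then $\fb_2$ is trivial at our point, so $n\geq3$ and $g_1\cdots g_{n-2}\in\fa$ in Chart II. It follows that $C$ is locally $\{g_1=\dots=g_{n-2}=0\}$. The plane spanned by a general $\xi$ therefore meets $X$ in a surface, and again $X$ is linear.
\end{proof}

\begin{prop}\label{prop:single}
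Let $L$ and $L'$ have level $n+k$, and let $P$ be a nef line bundle on $Y_k$. Then
$$
\rho^*\big(M_{k,L}^{\otimes j}\otimes N_{k,L'}\big)\otimes P\ \text{ is acyclic for } j=0,1.
$$
If $X$ is not linear and $P$ is also big, it suffices that $L'$ has level $n+k-1$.
\end{prop}

\begin{proof}
Put $\fa':=\fa^{1-\epsilon}\fb_k^{n\epsilon}$ in the first case and $\fa':=\fa$ in the second, and pull back to $X\times Y_k$. By Lemma \ref{lem:lc}, \eqref{eq:crepant}, and the inclusion $\fa\subseteq\fb_k^n$, the pair defined by $\fa'$ is log canonical, and it is klt outside the pullback $\mathcal W$ of $\cZ_k$. The scheme $\mathcal W$ is reduced, being flat and generically \'etale over $Y_k$. It has codimension $n$, and $\fa'$ vanishes to order at least $n$ along it. The multiplier ideal of a log canonical pair is radical, so $\mathcal J(\fa')=\sI_{\mathcal W}$.

The class of $\fa'$ is $\theta(H\boxtimes T_{k,H})-n\delta$, where $\theta<n+k$ in the first case and $\theta=n+k-1$ in the second. By \eqref{eq:crepant} and Nadel vanishing, $\sI_{\mathcal W}\otimes(L\boxtimes(\rho^*N_{k,L'}\otimes P))$ is acyclic. Its derived direct image on $Y_k$ is the bundle with $j=1$.

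For $j=0$, restrict $\fa'$ to $\{x_i\}\times Y_k$ for general $x_0,\dots,x_k\in X$. Each restriction $\fa'_i$ is log canonical, and it is klt where $x_i\notin\xi$. No $\xi$ contains all the $x_i$, so $\prod_i(\fa_i')^{1/(k+1)}$ is klt. Its class is $\theta T_{k,H}-n\delta$, and Nadel vanishing applies on $Y_k$.
\end{proof}

\subsection{Kernel bundles on $X$}
For the rest of this section, we write $Y:=Y_2$, with projections $p_1,p_2$ and exceptional divisor $F=\PP(\Omega_X)$. Put
$$H_i:=p_i^*H,\qquad T:=H_1\otimes H_2,\qquad D:=T(-F)=\rho^*N_{2,H}.$$
Then $D$ is nef and $T\otimes D$ is ample. Let $Q$ be the bundle of first order principal parts of $H$. It is globally generated, and it is an extension of $H$ by $\Omega_X\otimes H$. For $L$ very ample, put $R_L:=\ker(M_L\to\Omega_X\otimes L)$. We call a bundle on $X$ \emph{admissible} if it is a tensor product of nef line bundles and bundles of the following four kinds, where $c\geq0$:
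\begin{gather*}
M_L\otimes H\quad(L\text{ of level }n+1),\qquad R_L\otimes H^2\quad(L\text{ of level }n+2),\\
\Theta_c:=S^c\Omega_X\otimes\omega_X\otimes H^{n+1+2c},\qquad \Pi_c:=S^cQ\otimes\det Q.
\end{gather*}

\begin{prop}\label{prop:X}
If $K$ is admissible, then $H^q(X,K\otimes\omega_X\otimes H^{n+1-q})=0$ for all $q>0$.
\end{prop}

\begin{proof}
Let $j$ be the number of factors of the first three kinds. The bundle $\Pi_c$ is the direct image of $\omega_{\PP(Q)/X}(n+1+c)$. So for $j=0$, the assertion is Kodaira vanishing on a fiber product of copies of $\PP(Q)$.

Let $j\geq1$ and $q=1$. Write $(x,y_1,\dots,y_j)$ for a point of $X^{j+1}$, and $H'_0,\dots,H'_j$ for the pullbacks of $H$. For each of the $n+j-1$ diagonals of an $n\times j$ matrix, with set of columns $C$, take the ideal of maximal minors of $V\otimes\cO\to H'_0\oplus\bigoplus_{t\in C}H'_t$. In affine coordinates it contains the maximal minors of $(y_t-x)_{t\in C}$. By Lemma \ref{lem:minors}, the product $\fa$ of these ideals is log canonical.

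Let $\widetilde X$ be the $j$-fold fiber product of $p_1\colon Y\to X$, with exceptional divisors $F_1,\dots,F_j$ over $X^{j+1}$. Every column meets $n$ diagonals, so $\fa\cO_{\widetilde X}=\fa'\cdot\cO(-n\sum F_t)$ for an ideal $\fa'$ of class
$$G=(n+j-1)H'_0+n\textstyle\sum_t(H'_t-F_t).$$
The triple $(\widetilde X,\sum F_t,\fa')$ is log canonical. Intersect the divisors $F_t$ that belong to the factors $\Theta_c$, and take the fiber product over $X$ with one copy of $\PP(Q)$ for each factor $\Pi_c$. By adjunction, $\fa'$ remains log canonical on the resulting smooth variety $X'$.

In the order listed above, the factors of the first three kinds are the derived direct images of
\begin{align*}
&\omega_{Y/X}+n(H_2-F)+H_1+H_2+p_2^*B,\\
&\omega_{Y/X}+n(H_2-F)+H_1+H_2+p_2^*B+D,\\
&\omega_{F/X}+\big(n(H_2-F)+H_1+cD\big)|_F,
\end{align*}
with $B$ nef. Hence $K\otimes\omega_X\otimes H^n$ is the derived direct image of $K_{X'}+G+G'$. Here $G'$ is the sum of $H'_0$, the $H'_t$ for the factors of the first two kinds, the classes $\cO_{\PP(Q)}(1)$, and a nef class. Since $G$ is relatively ample for $\widetilde X\to X^{j+1}$, the class $\epsilon G+G'$ is ample. Nadel vanishing for the klt ideal $(\fa')^{1-\epsilon}$ settles the case $q=1$.

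For $q\geq2$, we use the exact sequences
\begin{gather*}
0\to M_L\otimes H\to H^0(X,L)\otimes H\to L\otimes H\to0,\\
0\to R_L\otimes H^2\to M_L\otimes H^2\to\Omega_X\otimes L\otimes H^2\to0,\\
0\to\Theta_c\to\Pi_c\otimes H^c\to\Pi_{c-1}\otimes H^{c+1}\to0\qquad(\Pi_{-1}:=0).
\end{gather*}
Each middle term is a sum of admissible bundles, and each nonzero right term is an admissible bundle tensored with $H$. In the second sequence, the right term is $\Theta_1\otimes H$ times a nef line bundle. The assertion follows by induction on $j$ plus the number of factors of the second kind.
\end{proof}

\subsection{Exterior powers of the kernel bundle}
For $L$ of level $n+2$, put $\sM_L:=\rho^*M_{2,L}\otimes T$. Also put
$$
\Lambda:=\omega_Y\otimes D^{n+1}\otimes T=(\omega_X\otimes H^{n+2})^{\boxtimes2}(-2F).
$$
Let $\cP$ be the set of tensor products of copies of $D$, of bundles $p_i^*B$ with $B$ a nef line bundle, and of bundles $p_i^*(M_L\otimes H)$ with $L$ of level $n+1$.

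\begin{prop}\label{prop:tensor}
Let $j\geq0$, let $L_1,\dots,L_j$ have level $n+2$, and let $P\in\cP$. Then
$\Lambda\otimes D^{j-1}\otimes\sM_{L_1}\otimes\dots\otimes\sM_{L_j}\otimes P$ is acyclic.
\end{prop}

\begin{proof}
Give each factor $\rho^*M_{2,L}$ the \emph{type} $\{1,2\}$, and each factor $p_i^*M_L$ of $P$ the type $\{i\}$. Renumber all these factors by $t=1,\dots,N$, with type $\{2\}$ first and type $\{1\}$ last. Let $S_t$ be the type and $L_t$ the line bundle of the $t$-th factor, and let $j_i$ be the number of factors of type $\{i\}$.

On $X^N\times Y$ we have points $y_1,\dots,y_N,x_1,x_2$, and we write $H'_t$ for the pullback of $H$ by $y_t$. Let $\sI_{t,i}$ be the ideal of $\{y_t=x_i\}$, and put $\sI_t:=\bigcap_{i\in S_t}\sI_{t,i}$. These ideals define families that are flat over $Y$, so $\sI:=\bigcap\sI_t=\prod\sI_t=\bigotimes\sI_t$. By the K\"unneth formula, the derived direct image of $\sI\otimes(L_1\boxtimes\dots\boxtimes L_N)$ on $Y$ is the tensor product of the $N$ kernel bundles.

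For $C\subseteq\{1,\dots,N\}$, let $\fd_i(C)$ and $\fd_{12}(C)$ be the ideals of maximal minors of
$$
V\otimes\cO\to H_i\oplus\textstyle\bigoplus_{t\in C}H'_t\qquad\text{and}\qquad V\otimes\cO\to\rho^*E_{2,H}\oplus\bigoplus_{t\in C}H'_t.
$$
Consider an array with columns $1,\dots,N$ and rows $0,\dots,n$. Every column occupies the rows $1,\dots,n-1$. Columns of type $\{1\}$ also occupy row $0$, and columns of type $\{2\}$ also occupy row $n$. This array satisfies the hypothesis of Lemma \ref{lem:minors}. There are $j_1$ diagonals meeting row $0$, and they involve only columns of type $\{1\}$. There are $j_2$ diagonals meeting row $n$, and they involve only columns of type $\{2\}$. The remaining ones satisfy $j_2-n<t-r\leq j_2+j$, so there are at most $n+j$ of them. To a diagonal with set of columns $C$, attach $\fd_1(C)$, $\fd_2(C)$, or $\fd_{12}(C)$ in these three cases. Let $\fd$ be the product of all these ideals, and put
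$$\fa:=\fd\cdot\prod_{|S_t|=2}\sI_{t,1}\sI_{t,2}.$$
This ideal vanishes to order at least $n$ along $\{y_t=x_i\}$ for $i\in S_t$, and it has the nef class
$$
G=(n+j)D+jT+j_1H_1+j_2H_2+\textstyle\sum_t(n-1+|S_t|)H'_t.
$$
The line bundle by which we have to twist $\sI$ is the sum of the canonical class, $G$, $T+\sum H'_t$, and a nef class. Since $T-\frac12F$ is ample on $Y$, Nadel vanishing reduces the proposition to the equality
$$
\mathcal J\big(\cO(-F)^{1/2}\cdot\fa^{1-\epsilon}\cdot\sI^{n\epsilon}\big)=\sI .
$$
The inclusion $\subseteq$ follows from the orders of vanishing, because $\sI$ is radical.

For the other inclusion, choose affine coordinates $z,w_1,\dots,w_{n-1}$ such that $z$ embeds the given scheme of length two. Then $F$ is defined by $e:=z(x_2)-z(x_1)$, and the line spanned by the scheme in $\CC^n$ has equations $w_r=b_rz+c_r$. Fill the cell $(r,t)$ with $w_r(y_t)-b_rz(y_t)-c_r$ for $1\leq r\leq n-1$, with $z(y_t)-z(x_1)$ for $r=0$, and with $z(y_t)-z(x_2)$ for $r=n$. Put $u_t:=z(y_t)-z(x_1)$ when $|S_t|=2$. The entries of the array, the $u_t$, and $z(x_1),e,b_r,c_r$ form a coordinate system. By row operations, $\fd$ contains the polynomial $\phi$ of Lemma \ref{lem:minors}.

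Write $|\cdot|$ for the norm of a set of local generators of an ideal. For $|S_t|=2$, both $|\sI_t|^2$ and $|u_t(u_t-e)|$ are bounded by a constant times $|\sI_{t,1}||\sI_{t,2}|$. Therefore, locally,
$$
\frac{|\sI|^{2}}{|e|\,|\fa|^{2-2\epsilon}\,|\sI|^{2n\epsilon}}\ \lesssim\ |\phi|^{-2+2\epsilon}\cdot|e|^{-1}\prod_{|S_t|=2}|u_t(u_t-e)|^{-1-n\epsilon}.
$$
The first factor is locally integrable in the entries of the array by Lemma \ref{lem:minors}. By scaling, the integral over each $u_t$ is $O(|e|^{-2n\epsilon})$. Finally, $|e|^{-1-2jn\epsilon}$ is locally integrable. So $\sI$ lies in the multiplier ideal.
\end{proof}

It remains to remove the factor $D^{j-1}$. Call a vector bundle $\cG$ on $Y$ \emph{regular} if
\begin{equation}\label{eq:regular}
H^q(Y,\cG\otimes P\otimes H_i^{1-q})=0\quad\text{for all }P\in\cP,\ i=1,2,\text{ and } q\geq1.
\end{equation}
In this case $\cG\otimes P$ is regular and acyclic for every $P\in\cP$.

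\begin{lem}\label{lem:transfer}
The bundle $\Lambda$ is regular. Moreover, if $\cG$ is regular and $L$ has level $n+2$, then the following hold.
\begin{enumerate}
\item The bundle $\sM_L\otimes\cG$ satisfies \eqref{eq:regular} for $q\geq2$.
\item If $\sM_L\otimes H_i\otimes\cG$ is regular for some $i$, then $\sM_{L\otimes H}\otimes\cG$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, we take $i=2$ throughout. For $\Lambda$, the case $q=1$ follows from Proposition \ref{prop:tensor}. Let $q\geq2$. There are $c\geq2$ and admissible bundles $K_1,K_2$ with
$$
\Lambda\otimes P\otimes H_2^{1-q}=\big((K_1\otimes\omega_X\otimes H^{n+c})\boxtimes(K_2\otimes\omega_X\otimes H^{n+c+1-q})\big)(-cF).
$$
Without the twist by $-cF$, the group $H^q$ vanishes by Proposition \ref{prop:X} and the K\"unneth formula. The restriction to $cF$ has a filtration whose quotients have derived direct images
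$$K_1\otimes K_2\otimes\Theta_s\otimes\omega_X\otimes H^{n+2(c-s)-q},\qquad 0\leq s<c.$$
These have no $H^{q-1}$, again by Proposition \ref{prop:X}. So $\Lambda$ is regular.

\medskip

\noindent(1) The bundle $\sM_L$ is the kernel of $H^0(X,L)\otimes T\to\rho^*E_{2,L}\otimes T$. The target is an extension of $p_1^*(L\otimes H)\otimes H_2$ by $p_2^*(L\otimes H^{-1})\otimes D\otimes H_2$. Both are members of $\cP$ tensored with $H_2$, so the assertion follows from \eqref{eq:regular} for $\cG$ in degrees $q$ and $q-1$.

\medskip

\noindent(2) Put $L':=L\otimes H$ and $\cG':=T\otimes\cG$. By (1), and after absorbing $P$ into $\cG$, we only need $H^1(\rho^*M_{2,L'}\otimes\cG')=0$. Consider the sequence
$$0\to\rho^*M_{2,L'}\to p_1^*M_{L'}\to p_2^*L'(-F)\to0.$$
Since $p_1^*M_{L'}\otimes\cG'$ is acyclic, we must show that $H^0(p_1^*M_{L'}\otimes\cG')\to H^0(p_2^*L'(-F)\otimes\cG')$ is onto. Through the multiplication $V\otimes M_L\to M_{L'}$, its image contains the image of the composition
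$$
V\otimes H^0(p_1^*M_L\otimes\cG')\longrightarrow H^0(p_1^*M_L\otimes H_2\otimes\cG')\longrightarrow H^0(p_2^*L'(-F)\otimes\cG').
$$
The first map is onto by the Koszul complex of $V\otimes\cO\to H_2$, because $H^q(p_1^*M_L\otimes\cG'\otimes H_2^{-q})=0$ for $q>0$ by \eqref{eq:regular}. The second is onto because $H^1(\sM_L\otimes H_2\otimes\cG)=0$.
\end{proof}

\begin{thm}\label{thm:wedge}
If $L$ has level $n+2+J$, then $\rho^*(\wedge^jM_{2,L}\otimes A_{2,L})\otimes P$ is acyclic for $0\leq j\leq J$ and $P\in\cP$.
\end{thm}

\begin{proof}
Put $L^-:=L\otimes H^{-J}$. For $S\subseteq\{1,2\}$ and $j\geq 0$ with $N:=j+|S|\leq J$, put
$$
\cG(j,S):=\Lambda\otimes\wedge^j\sM_L\otimes\bigotimes_{i\in S}\big(\sM_{L^-}\otimes H_i^J\big).
$$
We show that all these bundles are regular. The case $S=\emptyset$ gives the theorem, since $\rho^*A_{2,L}$ is $\Lambda\otimes T^j$ times a member of $\cP$.

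We use induction on $N$, and for fixed $N$, induction on $j$. The case $N=0$ is in Lemma \ref{lem:transfer}. For $N\geq1$, exterior powers are summands of tensor products, so Lemma \ref{lem:transfer} (1) leaves only the case $q=1$ of \eqref{eq:regular}. For $N=1$, this is Proposition \ref{prop:tensor}.

Suppose that $N\geq2$ and that there is an $i\notin S$. Then $j\geq1$, and both $\cG(j-1,S)$ and $\cG(j-1,S\cup\{i\})$ are regular by induction. Applying Lemma \ref{lem:transfer} (2) $J$ times, we see that $\sM_L\otimes\cG(j-1,S)$ is regular. Hence so is its summand $\cG(j,S)$.

Finally, let $S=\{1,2\}$ and $\cG:=\cG(j,S)\otimes P$. This bundle contains the factor $T^J$, and $T^J(-wF)=D^w\otimes T^{J-w}$. So $\cG(-(N-1)F)$ is acyclic by Proposition \ref{prop:tensor}. As in \cite{Lacini}, it now suffices to show that $\cG(-wF)|_F$ is acyclic for $0\leq w\leq N-2$.

We omit pullbacks along $F\to X$, and we put $\mathcal E:=\ker(\Omega_X\to\cO_F(1))$. For $L'\in\{L,L^-\}$, there is an exact sequence
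$$
0\longrightarrow R_{L'}\otimes H^2\longrightarrow\sM_{L'}|_F\longrightarrow\mathcal E\otimes L'\otimes H^2\longrightarrow0.
$$
Moreover, $(\Lambda\otimes T\otimes D^{c-2})|_F=\cO_F(c)\otimes\omega_X^2\otimes H^{2n+2+2c}$. Hence $\cG(-wF)|_F$ has a filtration whose quotients are summands of bundles
$$
S^\lambda\mathcal E\otimes\cO_F(c)\otimes(\omega_X\otimes H^{n+3})^{|\lambda|}\otimes\omega_X^2\otimes H^{2n+2+2c}\otimes K
$$
with $c\geq2$ and $K$ admissible. Here the Schur functor $S^\lambda\mathcal E$ occurs in some $\wedge^t\mathcal E\otimes\mathcal E^{\otimes s}$ with $s\leq2$, so $\lambda_1\leq3\leq c+1$. By Bott's theorem, the derived direct image of $S^\lambda\mathcal E\otimes\cO_F(c)$ is zero if $\lambda_1=c+1$. Otherwise it is $S^{(c,\lambda)}\Omega_X$, a summand of $S^c\Omega_X\otimes\Omega_X^{\otimes|\lambda|}$. Thus the displayed bundle pushes forward to a summand of $\Theta_c\otimes\Theta_1^{\otimes|\lambda|}\otimes K\otimes\omega_X\otimes H^{n+1}$, which is acyclic by Proposition \ref{prop:X}.
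\end{proof}

\section{Effective bounds for secant varieties}\label{sec:proofs}

\noindent We pass from $Y_k$ to $B^k$ by the induction in the proof of \cite[Lemma 4.1]{CP}, which we restate in the form we need.

\begin{lem}\label{lem:filtration}
Let $\mathcal F$ be a vector bundle on $X^{[k]}$, and let $\ell\geq0$. Suppose that $\rho^*\mathcal F\otimes P$ is acyclic whenever $P$ is a product of nonnegative powers of $p_1^*L$, of the pullback of $A_{2,L}$, and, if $k=3$ and $\ell\geq3$, of $\rho^*A_{3,L}$. Then $\mathcal F\otimes S^\ell E_{k,L}$ is acyclic.
\end{lem}

\begin{proof}
The varieties $X^{[k]}$, and $X^{[2,3]}$ and $\cZ_3$ for $k=3$, have rational singularities. So their structure sheaves are summands of the derived direct images of $\cO_{Y_k}$, and a vector bundle on one of them is acyclic if its pullback to $Y_k$ is.

We must show that $\pi^*\mathcal F(\ell)$ is acyclic. This is clear for $-k<\ell\leq0$. By \eqref{eq:Z} and induction on $\ell$, it is enough to treat the restriction to $Z$, and for $k=2$ we are done. For $k=3$, we use \eqref{eq:Z3}. The term on $\cZ_3$ is acyclic by hypothesis. For the other term, note that $B^{2,3}$ is a $\PP^1$-bundle over $X^{[2,3]}$ with $\cO(-Y_3)=\tau^*A_{2,L}\otimes\cO(-2)$. The same induction on $B^{2,3}$ reduces its acyclicity to the hypothesis on $Y_3$.
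\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}}
In the shifted indexing, $k=2$ or $3$ and $m\geq n+2k-2$, with strict inequality if $X$ is linear. Thus $L\otimes H^{2-2k}$ is globally generated, and $L$, $A_{2,L}$, and $A_{k,L}$ are nef. Write $A_{k,L}=N_{k,L\otimes H^{1-k}}\otimes N_{k,H^{k-1}}$. Proposition \ref{prop:single} and Lemma \ref{lem:filtration} show that
\begin{equation}\label{eq:main}
M_{k,L}^{\otimes j}\otimes A_{k,L}\otimes S^\ell E_{k,L}\ \text{ is acyclic for }j=0,1\text{ and }\ell\geq0.
\end{equation}
From here we follow the strategy of \cite[Section 5]{CLPS} and \cite[Subsection 4.1]{CP}. We give the details because our $L$ need not be $(2k-1)$-very ample, as is assumed there. We argue by induction on $k$, starting from $B^1=\sigma_1=X$, which is projectively normal by \cite{EL}.

\medskip

\noindent\emph{Projective normality.} Put $W:=H^0(X,L)$ and
$$
\mathcal M:=\bigoplus_{\ell\geq0}H^0(X^{[k]},A_{k,L}\otimes S^\ell E_{k,L})=\bigoplus_{\ell\geq0}H^0\big(B^k,\cO(\ell+k)(-Z)\big).
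$$
We claim that $S^\ell W\to H^0(B^k,\cO(\ell))$ is onto for all $\ell$. The space $H^0(Z,\cO(\ell))$ injects into $H^0(B^{k-1},\cO(\ell))$, via $\nu$ when $k=3$. By induction, $S^\ell W$ maps onto it. So we only have to show that $\mathcal M$ lies in the image.

Since $S^{\ell+1}E_{k,L}$ is a summand of $E_{k,L}\otimes S^\ell E_{k,L}$, the case $j=1$ of \eqref{eq:main} shows that $\mathcal M$ is generated by $\mathcal M_0$ over $\operatorname{Sym}W$. A section $s\in H^0(A_{k,L})\subseteq S^kW$ is a symmetric section of $L^{\boxtimes k}$ vanishing on the diagonals. As a form on $\PP^r$, its value at $\sum\lambda_ix_i$ is $k!\,\lambda_1\cdots\lambda_k\,s(x_1,\dots,x_k)$. So $\alpha^*$ maps $H^0(A_{k,L})$ injectively into $\mathcal M_0$, which has the same dimension. This proves the claim. The coordinate ring of $\sigma_k$ is therefore the normal ring $\bigoplus_\ell H^0(B^k,\cO(\ell))$, which gives (2).

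\medskip

\noindent\emph{Vanishing and the Du Bois property.} By \eqref{eq:main}, $\cO_{B^k}(\ell)(-Z)$ is acyclic for all $\ell\geq1$. Taking $\ell\gg0$ and using $\alpha_*\cO_{B^k}=\cO_{\sigma_k}$, we get
\begin{equation}\label{eq:DB}
R\alpha_*\cO_{B^k}(-Z)=\sI_{\sigma_{k-1}/\sigma_k}.
\end{equation}
So $\sI_{\sigma_{k-1}/\sigma_k}(\ell)$ is acyclic for $\ell\geq1$, and (3) follows by induction. By Lemma \ref{lem:birational}, $Z$ is the reduced preimage of $\sigma_{k-1}$. In this situation, the criterion of Koll\'ar--Kov\'acs \cite[Corollary 6.28]{Kollar} says that $\sigma_k$ is Du Bois if \eqref{eq:DB} holds and $B^k$, $Z$, $\sigma_{k-1}$ are Du Bois. This proves (1).

\medskip

\noindent\emph{Rational singularities.} Put $h:=H^\bullet(X,\cO_X)$. Then $H^\bullet(X^{[k]},\cO)=S^kh$, the graded symmetric power. By \eqref{eq:DB}, we have $R^i\alpha_*\cO_{B^k}=R^i\alpha_*\cO_Z$ for $i>0$. For $k=2$, this sheaf is $h^i\otimes\cO_X$. For $k=3$, the sequence \eqref{eq:Z3} gives a long exact sequence
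$$
\cdots\longrightarrow h^i\otimes\sI_{X/\sigma_2}\longrightarrow R^i\alpha_*\cO_Z\longrightarrow(S^2h)^i\otimes\cO_X\longrightarrow\cdots.
$$
If $h=h^0$, then $R\alpha_*\cO_{B^k}=\cO_{\sigma_k}$. As $B^k$ is smooth, $\sigma_k$ then has rational singularities by the splitting criterion of Kov\'acs \cite[Theorem 1]{Kovacs}. It is also arithmetically Cohen--Macaulay, by (2), (3), Kawamata--Viehweg vanishing, and $H^\bullet(\cO_{\sigma_k})=S^kh=\CC$.

Assume from now on that $h\neq h^0$. Then $X$ is not linear, so $\alpha$ is birational and $\sigma_{k-1}$ has codimension $n+1$ in $\sigma_k$. At the generic point $\eta$ of $\sigma_{k-1}$, the sheaf $R^i\alpha_*\cO_{B^k}$ has length $\dim h^i$ for $i>0$. This completes the proof of (5).

\medskip

\noindent\emph{The Cohen--Macaulay property.} Grauert--Riemenschneider vanishing and duality give $H^i_\eta(R\alpha_*\cO_{B^k})=0$ for $i\leq n$. Hence $H^{i+1}_\eta(\cO_{\sigma_k})\cong(R^i\alpha_*\cO_{B^k})_\eta$ for $0<i<n$, which proves the second half of (4).

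Now let $h=h^0\oplus h^n$. Fix $\ell\geq0$, and abbreviate $H^i(\,\cdot\,,\cO(-\ell))$ to $H^i(\,\cdot\,)$. We must show that $H^i(\sigma_k)=0$ for $0<i<kn+k-1$. By \eqref{eq:DB}, there is an exact sequence
$$
\cdots\longrightarrow H^i(\sigma_k)\longrightarrow H^i(B^k)\oplus H^i(\sigma_{k-1})\xrightarrow{\ \varphi_i\ }H^i(Z)\longrightarrow H^{i+1}(\sigma_k)\longrightarrow\cdots,
$$
and $\varphi_0$ is onto. Put $u:=H^\bullet(X)$. If $\ell>0$, then $u=u^n$ and $H^\bullet(B^k)$ is concentrated in the top degree. If $\ell=0$, then $u=h$ and $H^\bullet(B^k)=S^kh$.

For $k=2$, we have $H^\bullet(Z)=u\otimes h$, and in the range $0<i\leq2n$ only $i=n,2n$ occur. In both cases $\ell>0$ and $\ell=0$, the map $\varphi_n$ is bijective and $\varphi_{2n}$ is injective, as required.

For $k=3$, put $\Gamma^i:=H^{i+1}(\sI_{X/\sigma_2}(-\ell))$, and let $\partial'\colon u\otimes h\to\Gamma$ be the connecting map for $Y_2\subseteq B^2$. By the case $k=2$, we have $\Gamma=\Gamma^n\oplus\Gamma^{2n}$, where $\Gamma^{2n}=H^{2n+1}(\sigma_2)$ and $\partial'$ maps $u^n\otimes1$ isomorphically onto $\Gamma^n$. The connecting map of \eqref{eq:Z3} is the restriction
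$$\partial\colon u\otimes S^2h\longrightarrow\Gamma\otimes h$$
of $\partial'\otimes\mathrm{id}$. Both spaces live in degrees divisible by $n\geq2$. So $H^{sn}(Z)$ and $H^{sn+1}(Z)$ are the kernel and cokernel of $\partial$ in degree $sn$, and all other $H^i(Z)$ vanish.

The kernel of $\partial$ is zero for $\ell>0$, and it is $(S^2h\otimes h)\cap(h\otimes S^2h)=S^3h$ for $\ell=0$. Hence $\varphi_n,\varphi_{2n},\varphi_{3n}$ are bijective. In degree $n$, the map $\partial$ is onto, so $H^{n+1}(Z)=0$. In degree $2n$, its source is spanned by its kernel and $u^n\otimes(S^2h)^n$. For $a\in u^n$ and $b\in h^n$,
$$
\partial\big(a\otimes(b\otimes1+1\otimes b)\big)=\partial'(a\otimes b)\otimes1+\partial'(a\otimes1)\otimes b\ \in\ \Gamma^{2n}\oplus(\Gamma^n\otimes h^n).
$$
So the image of $\partial$ is a complement of $\Gamma^{2n}$, and $\varphi_{2n+1}$ is bijective. Finally, the source of $\varphi_{3n+1}$ is zero. Thus $H^i(\sigma_3)=0$ for $0<i\leq3n+1$, and (4) is proved. \qed

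\subsection{Proof of Theorem \ref{thm:main2}}
We keep the notation above, with $k=2$ and $m\geq n+p+3$. The kernel of the surjection from the coordinate ring of $\sigma_2$ to that of $X$ is $\mathcal M(-2)$. Since $X$ satisfies $N_p$ by \cite[Theorem 1]{EL}, it suffices to show that $K_{i,q}(\mathcal M)=0$ for $i\leq p$ and $q\geq1$.

Let $M$ be the kernel of $W\otimes\cO_{B^2}\to\cO_{B^2}(1)$. Then $K_{i,q}(\mathcal M)$ injects into $H^1(B^2,\wedge^{i+1}M\otimes\pi^*A_{2,L}(q-1))$. The relative Euler sequence gives
$$
0\longrightarrow\pi^*\wedge^{i+1}M_{2,L}\longrightarrow\wedge^{i+1}M\longrightarrow\pi^*(\wedge^iM_{2,L}\otimes N_{2,L})(-1)\longrightarrow0.
$$
The bundles $p_1^*L$, $\rho^*N_{2,L}$, and $\rho^*A_{2,L}$ belong to $\cP$, and $R\pi_*\cO(-1)=0$. By Theorem \ref{thm:wedge} with $J=p+1$ and Lemma \ref{lem:filtration}, both outer terms become acyclic after twisting by $\pi^*A_{2,L}(q-1)$. \qed

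\subsection{Proof of Theorem \ref{thm:main3}}
The bundle $L:=L_1\otimes L_2$ has level $n+5$, so $I(\sigma_2)$ is generated by cubics by Theorem \ref{thm:main2}. These cubics are the symmetric sections of $L^{\boxtimes3}$ vanishing on the diagonals, that is, the sections of $A_{3,L}=N_{3,L_1}\otimes N_{3,L_2}$. As observed in \cite{AP}, the minors span the image of the multiplication map
$$
\wedge^3W_1\otimes H^0(X^{[3]},N_{3,L_2})\longrightarrow H^0(X^{[3]},A_{3,L}),\qquad W_1:=H^0(X,L_1).
$$
Put $M:=M_{3,L_1}$, $E:=E_{3,L_1}$, and $N:=N_{3,L_2}$. In view of the resolution
$$
0\to S^3M\to S^2M\otimes W_1\to M\otimes\wedge^2W_1\to\wedge^3W_1\otimes\cO\to N_{3,L_1}\to0,
$$
this map is onto if $H^i(M^{\otimes i}\otimes N)=0$ for $i=1,2,3$. We replace $i-1$ of the factors $M$ by the complex $W_1\otimes\cO\to E$. It then suffices to show that $M\otimes N\otimes E^{\otimes s}$ is acyclic for $s\leq2$.

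The bundles $L_1$, $N_{2,L_1}$, and $A_{2,L_1}$ are nef. So Proposition \ref{prop:single} and Lemma \ref{lem:filtration} take care of the summands $\cO$, $E$, and $S^2E$. For the remaining summand $\wedge^2E$, note that $R\rho_{2,3,*}\res^*L_1=E$. Grothendieck duality gives
$$
R\rho_{2,3,*}\tau^*N_{2,L_1}=N_{3,L_1}\otimes R\rho_{2,3,*}\big(\res^*L_1^{-1}(F_2)\big)=N_{3,L_1}\otimes E^\vee=\wedge^2E.
$$
Thus we need $\rho_{2,3}^*(M\otimes N)\otimes\tau^*N_{2,L_1}$ to be acyclic. Its pullback to the double cover $Y_3$ of $X^{[2,3]}$ is acyclic by Proposition \ref{prop:single}, and this finishes the proof. \qed

\begin{rem}\label{rem:sharp}
(1) Theorem \ref{thm:main1} fails for $m=n$. For $k=2$ or $3$, let $X\subseteq\PP^{n+1}$ be a smooth hypersurface of degree $2k$, and let $L=\omega_X\otimes H^n=H^{2k-2}$. Then $\alpha\colon B^k\to\sigma_k$ is birational by Lemma \ref{lem:birational}. Divide the $2k$ points of $X$ on a general line into two sets $\xi,\xi'$ of $k$ points. They lie on a rational normal curve of degree $2k-2$ in $\PP^r$. So $\langle\xi\rangle\cap\langle\xi'\rangle$ is a point, and it is not in the span of a proper subset of $\xi$. By the proof of Lemma \ref{lem:birational}, the fiber of $\alpha$ over this point consists of exactly two points. By Zariski's main theorem, $\sigma_k$ is not normal.

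\smallskip

\noindent(2) Theorem \ref{thm:main3} fails for $m_1=n+2$, however large $m_2$ is. Take $X=\PP^n$, $L_1=\cO(1)$, and $L_2=\cO(d-1)$ with $d\geq4$. The matrix $\operatorname{Cat}(L_1,L_2)$ has rank at most two on the span of the image of any line of $\PP^n$. A general point of this span is not in $\Sigma_1$, since $\operatorname{Cat}(\cO(2),\cO(d-2))$ has rank three there.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} D. Agostini and J. Park, \emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.

\bibitem{BL} P. Bangere and J. Lacini, \emph{Syzygies of adjoint linear series on projective varieties}, Duke Math. J. \textbf{174} (2025), 473--499.

\bibitem{CV} J. Carvajal-Rojas and A. Vilpert, \emph{Singularities of determinantal pure pairs}, arXiv:2212.01300.

\bibitem{CLPS} D. Choi, J. Lacini, J. Park, and J. Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

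\bibitem{CP} D. Choi and J. Park, \emph{Effective results on projective normality of the first and second secant varieties}, arXiv:2606.30002.

\bibitem{CP2} D. Choi and J. Park, \emph{Hilbert polynomials of the first and second secant varieties}, arXiv:2605.29418.

\bibitem{CS} C.-C. Chou and L. Song, \emph{Singularities of secant varieties}, Int. Math. Res. Not. (2018), no. 9, 2844--2865.

\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. \textbf{111} (1993), 51--67.

\bibitem{ENP} L. Ein, W. Niu, and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020), 615--665.

\bibitem{Knutson} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem{Kollar} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

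\bibitem{Kovacs} S. Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem{Lacini} J. Lacini, \emph{Effective syzygies of secant varieties}, arXiv:2610.10880.

\bibitem{LT} N. Lauritzen and J. F. Thomsen, \emph{Maximal compatible splitting and diagonals of Kempf varieties}, arXiv:1004.2847.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{Raicu} C. Raicu, \emph{$3\times3$ minors of catalecticants}, arXiv:1011.1564.

\bibitem{Ullery} B. Ullery, \emph{On the normality of secant varieties}, Adv. Math. \textbf{288} (2016), 631--647.

\end{thebibliography}

\end{document}
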